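\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{Scott's Conjecture on induced subdivisions:\\ polynomial bounds and the planar case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott (1997) conjectured that, for every graph $H$, the graphs with no induced subdivision of $H$ have chromatic number bounded by a function of their clique number $\omega$. The conjecture fails whenever no subdivision of $H$ is a Burling graph.

Cameron, Sintiari and Spirkl (2026) proved the conjecture, with a bound of the form $\omega^{O(\omega)}$, when $H$ is $K_{a,a+2}$ together with a vertex that has two neighbours in the larger side. They deduced it for $K_4$ with two disjoint edges subdivided.

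We strengthen both results. We reduce their bound to the polynomial $O_a(\omega^{6a+21})$, whose degree is optimal up to a constant factor. We also determine all planar graphs that satisfy Scott's Conjecture: they are exactly those having a subdivision that is a Burling graph. To do so, we prove the planar case of a conjecture of Scott and Seymour.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A class closed under taking induced subgraphs is \emph{hereditary}. It is \emph{$\chi$-bounded} if its members satisfy $\chi(G)\le f(\omega(G))$ for some function $f$, and \emph{polynomially $\chi$-bounded} if $f$ can be a polynomial. We call $G$ \emph{$H$-free} if no induced subgraph of $G$ is isomorphic to $H$, and \emph{IS$H$-free} if no induced subgraph of $G$ is isomorphic to a subdivision of $H$.

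Scott \cite{Scott} conjectured that the IS$H$-free graphs are $\chi$-bounded for every $H$, and proved this for trees. Other known cases include $K_4$ (see \cite{LMT}), $K_4$ with one edge subdivided once \cite{ET}, cycles \cite{longholes}, banana trees \cite{banana} and complete bipartite graphs \cite{KO}. For complete bipartite graphs, Bourneuf, Buci\'c, Cook and Davies \cite{BBCD} obtained a polynomial bound.

The conjecture is false in general. Burling \cite{Burling} constructed a sequence of triangle-free graphs with unbounded chromatic number, whose induced subgraphs are called \emph{Burling graphs}. If $H$ satisfies Scott's Conjecture, then some subdivision of $H$ must be a Burling graph. Pawlik et al.\ \cite{Pawlik} found graphs that fail this test, and Chalopin et al.\ \cite{Chalopin} found more, including some subdivisions of $K_4$.

A conjecture of Chudnovsky, Scott and Seymour \cite{chandeliers} implies that this is the only obstruction. Abrishami et al.\ \cite{ABD} reduced it to a conjecture of Scott and Seymour \cite{banana}: an IS$H$-free graph with very large chromatic number contains a ball of radius two with large chromatic number. Hickingbotham, Illingworth, Micek and Walczak \cite{HIMW} recently proved that cliques and Burling graphs are the only obstructions to bounded chromatic number when an induced \emph{minor} is excluded.

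Our starting point is a theorem of Cameron, Sintiari and Spirkl \cite{CSS}. Let $\cP_{a,b}$ be obtained from $K_{a,b+2}$ by adding a vertex with exactly two neighbours, both in the side of size $b+2$. They proved Scott's Conjecture for $\cP_{a,b}$ with a bound of the form $\omega^{O(\omega)}$, and pointed out two steps that prevent their argument from giving a polynomial. The graph $\cP_{2,1}$ is $K_4$ with two disjoint edges each subdivided once, so their theorem also settles that subdivision of $K_4$.

We prove that the IS$\cP_{a,b}$-free graphs are polynomially $\chi$-bounded. We then prove the conjecture of Scott and Seymour for every planar graph $H$. This decides Scott's Conjecture for all planar graphs, and in particular for all subdivisions of $K_4$. The conjecture of Scott and Seymour remains open for non-planar $H$.

\section{Preliminaries}

Let $G$ be a graph. We identify a set of vertices with the subgraph it induces, and a vertex $v$ with $\{v\}$. Connected sets are non-empty. We write $d(X,Y)$ for the distance in $G$ between $X$ and $Y$, and $N^r[X]$ for the set of vertices at distance at most $r$ from $X$. Let $N(X)=N^1[X]\sm X$. Two sets \emph{touch} if their distance is at most one, and otherwise they are \emph{anticomplete}. They are \emph{complete} if they are disjoint and all edges between them are present. By the Erd\H{o}s--Szekeres bound, if $\omega(G)\le w$ and $w\ge2$, then any $w^k$ vertices of $G$ include an independent set of size $k$.

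The polynomial bound uses four known results.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
For every graph $H$ there is $k$ such that every IS$H$-free graph with no cycle of length four has average degree less than $k$.
\end{theorem}

\begin{theorem}[Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}]\label{thm:HMST}
For every $k$ there is $\varepsilon>0$ such that the following holds for all sufficiently large integers $n$. Every graph with average degree at least $n$ has either an induced subgraph with average degree at least $k$ and no cycle of length four, or a subgraph with $n$ vertices and at least $\varepsilon n^2$ edges.
\end{theorem}

\begin{theorem}[Dependent random choice, see \cite{FS}]\label{thm:DRC}
Let $G$ have $n$ vertices and average degree at least $\varepsilon n$. Let $r,t,m,u$ be positive integers with $\varepsilon^tn-\binom nr(m/n)^t\ge u$. Then $G$ has a set of $u$ vertices, any $r$ of which have at least $m$ common neighbours.
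\end{theorem}

\begin{theorem}[Penev, Thomass\'e and Trotignon \cite{PTT}]\label{thm:PTT}
Let $c$ and $k$ be positive integers. If $\chi(G)>c+2k^2$, then $G$ has a $(k+1)$-connected induced subgraph with chromatic number greater than $c$.
\end{theorem}

Let $\chi^\rho(G)$ be the maximum of $\chi(N^\rho[v])$ over all vertices $v$. A hereditary class is \emph{$\rho$-controlled} if there is a non-decreasing function $f$ such that its members satisfy $\chi(G)\le f(\chi^\rho(G))$. Thus the conjecture of Scott and Seymour says that the IS$H$-free graphs are $2$-controlled. The next two results are needed only for our corollaries.

\begin{theorem}\label{thm:control}
Let $\rho\ge2$, let $H$ be a graph, and let $\cC$ be a $\rho$-controlled hereditary class of IS$H$-free graphs.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Chudnovsky, Scott and Seymour \cite{chandeliers})} The class $\cC$ is $2$-controlled.
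\item \textup{(Abrishami et al.\ \cite{ABD})} For every Burling graph $B$, the $B$-free graphs in $\cC$ form a $\chi$-bounded class.
\end{enumerate}
\end{theorem}

\begin{theorem}[Pournajafi and Trotignon \cite{PT}]\label{thm:PT}
A subdivision of $K_4$ is a Burling graph if and only if its vertices of degree three can be named $v_1,v_2,v_3,v_4$ so that $v_1v_2$ and $v_1v_3$ are edges and $v_1v_4$ and $v_2v_3$ are not.
\end{theorem}

\section{The Main Results}

Let $\cC_a$ be the class of IS$\cP_{a,a}$-free graphs. It contains all IS$\cP_{a',b'}$-free graphs with $a',b'\le a$, so it is the only class of this kind that we need to consider.

\begin{theorem}\label{thm:poly}
For every $a\ge2$ there is $C$ such that $\chi(G)\le C\,\omega(G)^{6a+21}$ for all $G\in\cC_a$.
\end{theorem}

The degree has to grow linearly with $a$. Every subdivision of $\cP_{a,a}$ has an independent set of size $a+2$, so $\cC_a$ contains all graphs without one. Spencer \cite{Spencer} showed that there are such graphs with clique number at most $w$ and $\Omega_a((w/\log w)^{(a+3)/2})$ vertices. Their colour classes have size at most $a+1$, so no exponent below $(a+3)/2$ is possible.

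\begin{theorem}\label{thm:planar}
For every planar graph $H$ there is $\rho\ge2$ with the following property. For every $\kappa$ there is $C$ such that every IS$H$-free graph $G$ with $\omega(G)\le\kappa$ satisfies $\chi(G)\le C\chi^\rho(G)$.
\end{theorem}

\begin{corollary}\label{cor:planar}
Let $H$ be a planar graph. The class of IS$H$-free graphs is $2$-controlled. It is $\chi$-bounded if and only if some subdivision of $H$ is a Burling graph.
\end{corollary}

\begin{proof}
Since $\omega(G)\le\chi^\rho(G)$, Theorem~\ref{thm:planar} shows that the class is $\rho$-controlled, and so it is $2$-controlled by Theorem~\ref{thm:control}(a). If a subdivision $B$ of $H$ is a Burling graph, then all graphs in the class are $B$-free, and Theorem~\ref{thm:control}(b) applies. Otherwise the class contains every Burling graph, and is not $\chi$-bounded.
\end{proof}

Combining this with Theorem~\ref{thm:PT} gives the following.

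\begin{corollary}
A subdivision of $K_4$ satisfies Scott's Conjecture if and only if some two edges of $K_4$ with a common end are both left unsubdivided.
\end{corollary}

A graph is \emph{pervasive} if all its subdivisions satisfy Scott's Conjecture. By \cite{Chalopin}, every pervasive graph belongs to a family of planar graphs called \emph{forests of lanterns} in \cite{chandeliers}. The converse is proved in \cite{chandeliers} within every $\rho$-controlled class, and is left open there in general. Corollary~\ref{cor:planar} removes the restriction, so the pervasive graphs are exactly the forests of lanterns.

The proof of Theorem~\ref{thm:poly} begins as in \cite{CSS}: we find a large complete bipartite subgraph in a highly connected graph, and show that certain components would have small neighbour-sets. We then split almost all of the graph into two parts whose clique numbers sum to at most $\omega(G)$. Scott, Seymour and Spirkl \cite{SSS} used nearly complete sets in a similar way to obtain polynomial bounds. This proof occupies Sections~\ref{sec:attach} and~\ref{sec:poly}.

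The proof of Theorem~\ref{thm:planar} uses repeated breadth-first search, in the tradition of Klein, Plotkin and Rao \cite{KPR} and of Scott and Seymour \cite{banana}. We run the searches in powers of $G$, many times at each of a decreasing sequence of scales. Searches at the same scale supply vertices of large degree, and searches at different scales supply the paths that join them. This proof occupies Sections~\ref{sec:connected} and~\ref{sec:planar}.

\section{Attaching to an independent set}\label{sec:attach}

In this section and the next, we fix $a\ge2$. We find every subdivision of $\cP_{a,a}$ through the following observation, which also underlies \cite{CSS}.

\begin{lemma}\label{lem:ear}
Let $G\in\cC_a$. Let $\{x,y\}\cup B$ and $Y$ be independent sets of sizes $a+2$ and $a$, complete to each other, with $|B|=a$. Then no connected set $Q$ with $x,y\in N(Q)$ is anticomplete to $B\cup Y$.
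\end{lemma}

\begin{proof}
Otherwise, $B\cup Y$ and a shortest path from $x$ to $y$ with interior in $Q$ induce a subdivision of $\cP_{a,a}$.
\end{proof}

Two disjoint sets are \emph{$m$-joined} if they can be named $U$ and $V$ so that any two non-adjacent vertices of $U$ have fewer than $m$ common non-neighbours in $V$. This property passes to subsets.

\begin{lemma}\label{lem:count}
Let $m\ge1$ and $\omega(G)\le w\le n$. If $U$ and $V$ are $m$-joined and each has at most $n$ vertices, then at most $2(wmn^3)^{1/2}$ pairs in $U\times V$ are non-adjacent.
\end{lemma}

\begin{proof}
Name the sets as in the definition. Let $v\in V$ have $d_v$ non-neighbours in $U$, and let $e=\sum_vd_v$. By Tur\'an's theorem, the non-neighbours of $v$ in $U$ include at least $(d_v^2/w-d_v)/2$ non-adjacent pairs. Summing over $v$ and using the Cauchy--Schwarz inequality gives $e^2/(wn)-e\le mn^2$. If $e>2(wmn^3)^{1/2}$, then $e\ge2wn$, so the left side is at least $e^2/(2wn)>mn^2$, a contradiction.
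\end{proof}

\begin{lemma}\label{lem:biclique}
There is $C_0=C_0(a)$ such that the following holds for all integers $w\ge2$ and $m\ge1$. If $G\in\cC_a$, $\omega(G)\le w$ and $\chi(G)>C_0(w^{6a}+m^2)$, then $G$ has an independent set of size $6a$ with at least $m$ common neighbours.
\end{lemma}

\begin{proof}
Let $C_0$ be a large integer and $n=C_0(w^{6a}+m^2)$. Some induced subgraph of $G$ has minimum degree at least $n$. By Theorems~\ref{thm:KO} and~\ref{thm:HMST}, $G$ has a subgraph with $n$ vertices and average degree at least $\varepsilon n$, where $\varepsilon>0$ depends only on $a$. Since $m^2\le n$,
\[
\varepsilon^{12a}n-\binom n{6a}(m/n)^{12a}\ge\varepsilon^{12a}n-1\ge w^{6a}.
\]
Theorem~\ref{thm:DRC} gives $w^{6a}$ vertices, any $6a$ of which have $m$ common neighbours. Some $6a$ of them are independent.
\end{proof}

\section{Proof of the polynomial bound}\label{sec:poly}

Given an integer $w\ge2$, put
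\[
h=w^a,\qquad q=2^{6a}+w,\qquad n_1=5w^5h,\qquad n_2=17q^2w^4hn_1,\qquad k=2qn_2.
\]
Note that
\begin{equation}\label{eq:room}
n_2-(a+1)n_1>\max\{h^2,\,4^aw,\,n_1\}.
\end{equation}

\begin{theorem}\label{thm:split}
Let $G\in\cC_a$ be $(k+1)$-connected with $\omega(G)\le w$. Suppose that $G$ has an independent set $S$ of size $6a$ with at least $qn_2$ common neighbours. Then $V(G)$ is the union of three sets $L',R',E$ such that $|E|\le(q+2w)n_2$ and, for some integer $p$ with $1\le p\le w-1$,
\[
\omega(R')\le p\qquad\text{and}\qquad\omega(L')\le w-p.
\]
\end{theorem}

\begin{proof}
The \emph{trace} of a vertex is its set of neighbours in $S$. We divide $V(G)$ into three sets:
\begin{itemize}
\item $T$ consists of the vertices with at least $5a$ neighbours in $S$;
\item $A$ consists of the vertices with at most $2a$ neighbours in $S$, so $S\subseteq A$;
\item $M$ consists of the remaining vertices.
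\end{itemize}
A \emph{probe} is a connected subset of $A$ that touches at most $2a$ vertices of $S$. Each single vertex of $A$ is a probe.

\begin{claim}\label{cl:probe}
Let $Q$ be a probe, let $U\subseteq T\cap N(Q)$ and let $V\subseteq T\sm N(Q)$. Suppose that the trace is constant on each of $U$ and $V$. Then no independent set has two vertices in $U$ and $a$ vertices in $V$. In particular, $U$ and $V$ are $h$-joined.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl:probe}.}
At least $4a$ vertices of $S$ are complete to $U\cup V$, and at least $a$ of these are anticomplete to $Q$. Apply Lemma~\ref{lem:ear} with $a$ such vertices as $Y$. The last assertion holds because any $h$ vertices include $a$ independent ones. This proves Claim~\ref{cl:probe}.
\medskip

Partition $T$ according to trace. Then, as long as there are a part and a probe $Q$ such that the part has at least $n_1$ vertices in $N(Q)$ and at least $n_1$ outside $N(Q)$, split the part accordingly. At every stage, for any two parts there is a probe whose neighbour-set contains one and misses the other; for parts with different traces, a vertex of $S$ serves. So any two parts are $h$-joined.

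There can never be $w+1$ parts of size at least $n_1$. If there were, take $n_1$ vertices from each, and choose one of these from each part uniformly at random. By Lemma~\ref{lem:count}, the expected number of non-adjacent pairs chosen is at most $2w^2(wh/n_1)^{1/2}<1$, giving a clique of size $w+1$.

Each split increases the number of parts of size at least $n_1$. The process therefore ends, with at most $q$ parts $T_1,T_2,\dots$. Call a part \emph{big} if it has at least $n_2$ vertices. The common neighbours of $S$ form a union of parts, so we may assume that $T_1$ is big and complete to $S$.

For a big part $T_i$, let $A_i$ be the set of vertices of $A$ with fewer than $n_1$ neighbours in $T_i$. Since the process has ended, each vertex of $A\sm A_i$ has fewer than $n_1$ non-neighbours in $T_i$.

\begin{claim}\label{cl:nested}
If $T_i$ and $T_j$ are big and $A_i\not\subseteq A_j$, then $|A_j\sm A_i|<n_2$.
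\end{claim}

\noindent\textit{Proof of Claim~\ref{cl:nested}.}
Suppose not, and let $u\in A_i\sm A_j$. Since $n_2\ge6a+2^{6a+1}h$, there is an independent set $U\subseteq A_j\sm(A_i\cup S)$ of size $a$ whose vertices have the same neighbours in $S\cup\{u\}$. By \eqref{eq:room}, $T_i$ contains an independent set $Y$ of size $2a$ that is complete to $U$ and anticomplete to $u$.

Suppose that $u$ is complete to $U$. At least $6a-a-2a-2a=a$ vertices of $S$ are complete to $Y$ and anticomplete to $U\cup\{u\}$. Taking $a$ of them as $B$, with $x,y\in U$ and $Q=\{u\}$, contradicts Lemma~\ref{lem:ear}.

So $u$ is anticomplete to $U$. By \eqref{eq:room}, more than $4^aw$ vertices of $T_j$ are adjacent to $u$ and anticomplete to $U$. Two of them, $x$ and $y$, are non-adjacent and have the same neighbours in $Y$. By Claim~\ref{cl:probe} for the probe $\{u\}$, they have fewer than $a$ non-neighbours in $Y$. So they have $a$ common neighbours in $Y$, contrary to Lemma~\ref{lem:ear} with $B=U$ and $Q=\{u\}$. This proves Claim~\ref{cl:nested}.
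\medskip

Let $A_0$ be the intersection of the sets $A_i$ over all big parts. It is disjoint from $S$, because $S$ is complete to $T_1$.

\begin{claim}\label{cl:few}
Every connected set $Q\subseteq A_0$ has at most one neighbour in $S$, and fewer than $n_1$ neighbours in each big part.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl:few}.}
We use induction on $|Q|$. Delete a vertex from $Q$ so that what remains is connected or empty. By induction, $Q$ has at most $2a+1$ neighbours in $S$ and fewer than $2n_1$ in each big part. Hence $S$ and $T_1$ each contain an independent set of size $a$ anticomplete to $Q$. By Lemma~\ref{lem:ear}, $Q$ has at most one neighbour in $S$. So $Q$ is a probe. Each big part has at least $n_1$ vertices outside $N(Q)$, and therefore has fewer than $n_1$ inside. This proves Claim~\ref{cl:few}.

\begin{claim}\label{cl:empty}
$A_0=\emptyset$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl:empty}.}
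Suppose that $Q$ is a component of $A_0$. By Claim~\ref{cl:few}, $Q$ has at most $qn_2+1$ neighbours in $T\cup S$. To each other vertex $x\in N(Q)$ we assign a big part in which $x$ has fewer than $n_1$ non-neighbours. If $x\in A$, such a part exists because $x\notin A_0$. If $x\in M$, we assign $T_1$. Indeed, $x$ then has two neighbours and $a$ non-neighbours in $S$, so by Lemma~\ref{lem:ear} it has fewer than $h$ non-neighbours in $T_1$.

Suppose that $|N(Q)\sm(T\cup S)|>2^{6a}qw$. Then two non-adjacent vertices $x,y$ of this set have the same trace and the same assigned part $T_j$. There is a set $B$ of $a$ vertices of $S$ that is complete to $T_j$ and anticomplete to $Q\cup\{x,y\}$: there are at least $(a+1)-1$ candidates if $x\in M$, and at least $6a-a-2a-1$ if $x\in A$. Also, at least $n_2-3n_1\ge h$ vertices of $T_j$ are complete to $\{x,y\}$ and anticomplete to $Q$. This contradicts Lemma~\ref{lem:ear}.

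Thus $|N(Q)|\le qn_2+1+2^{6a}qw\le k$. But $N(Q)$ separates $Q$ from the non-empty set $S\sm N(Q)$, and $G$ is $(k+1)$-connected. This proves Claim~\ref{cl:empty}.
\medskip

Choose a big part $R=T_i$ with $|A_i|$ minimum. For each big part $T_j$, Claim~\ref{cl:nested} shows that either $A_i\subseteq A_j$ or $|A_i\sm A_j|\le|A_j\sm A_i|<n_2$. By Claim~\ref{cl:empty}, it follows that $|A_i|\le qn_2$.

Let $L=V(G)\sm(R\cup A_i)$. It is the union of at most $2q$ sets: the other parts of $T$, the set $A\sm A_i$, and the classes of vertices of $M$ with equal trace. Each of these is $n_1$-joined with $R$. We have seen this for the first two kinds. For a class $V\subseteq M$, some $s\in S$ is complete to $R$ and anticomplete to $V$, and at least $a$ vertices of $S$ are complete to $R\cup V$. By Lemma~\ref{lem:ear} with $Q=\{s\}$, no independent set has two vertices in $R$ and $a$ in $V$. So $R$ and $V$ are $h$-joined.

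Let $p$ be largest such that $R$ contains $n_2$ disjoint cliques of size $p$. Define $p'\ge0$ in the same way for $L$. We have $p\ge1$ because $R$ is big, and $p\le w-1$ because some vertex of $S$ is complete to $R$. Take the $n_2$ cliques on each side. By Lemma~\ref{lem:count} with $n=wn_2$, the number of non-adjacent pairs between their unions is at most
\[
2q\cdot2\,(w^4n_1n_2^3)^{1/2}<n_2^2.
\]
So some clique on one side is complete to some clique on the other, and $p+p'\le w$.

Finally, obtain $R'$ from $R$ by deleting a maximal family of disjoint cliques of size $p+1$, and obtain $L'$ from $L$ by deleting a maximal family of disjoint cliques of size $p'+1$. At most $2wn_2$ vertices are deleted. Together with $A_i$, they form the required set $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $e=6a+21$ and
\[
\Delta(w)=C_0\bigl(w^{6a}+(qn_2)^2\bigr)+(q+2w)n_2+2k^2.
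\]
We have $n_2=O_a(w^{2a+11})$ and $k=O_a(w^{2a+12})$. Since $4a+24\le e-1$, there is a positive integer $C=C(a)$ with $\Delta(w)\le Cw^{e-1}$ for all $w\ge2$.

We prove that $\chi(G)\le Cw^e$ by induction on $w=\omega(G)$. This is clear for $w\le1$, so let $w\ge2$. Consider a $(k+1)$-connected induced subgraph $G'$ of $G$. By Lemma~\ref{lem:biclique}, either $\chi(G')\le C_0(w^{6a}+(qn_2)^2)$, or Theorem~\ref{thm:split} applies to $G'$. In the second case, induction and convexity give
\[
\chi(G')\le Cp^e+C(w-p)^e+(q+2w)n_2\le C\bigl((w-1)^e+1\bigr)+(q+2w)n_2.
\]
By Theorem~\ref{thm:PTT},
\[
\chi(G)\le C\bigl((w-1)^e+1\bigr)+\Delta(w)\le C\bigl((w-1)^e+1+w^{e-1}\bigr)\le Cw^e.\qedhere
\]
\end{proof}

Theorem~\ref{thm:HMST} serves only to make the degree linear in $a$. Using the polynomial version of the K\"uhn--Osthus theorem \cite{BBCD,GH} in Lemma~\ref{lem:biclique} would also give a polynomial bound, of larger degree.

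\section{Attaching to connected sets}\label{sec:connected}

We now prepare for the proof of Theorem~\ref{thm:planar}. A \emph{model} of $H$ in $G$ consists of distinct, pairwise non-adjacent vertices $v_\alpha$ for $\alpha\in V(H)$, and pairwise anticomplete connected sets $C_e$ for $e\in E(H)$. We require that no $v_\alpha$ lies in any $C_e$, and that $v_\alpha$ has a neighbour in $C_e$ if and only if $\alpha$ is an end of $e$. A model yields an induced subdivision of $H$: for each edge $e=\alpha\beta$, take a shortest path from $v_\alpha$ to $v_\beta$ with interior in $C_e$.

The first two lemmas are Ramsey arguments of a familiar kind (compare \cite{Scott,banana}).

\begin{lemma}\label{lem:hub}
For all $K\ge2$ and $\ell,\kappa\ge0$ there is $N$ with the following property. Let $\omega(G)\le\kappa$, and let $A_1,\dots,A_N$ be pairwise anticomplete connected sets. Let $P_1,\dots,P_N$ be paths of length at most $\ell$ starting at the same vertex, where $P_j$ touches $A_j$. Then there are an index $i$, a vertex $v\in P_i$, and a set $J$ of $K$ indices other than $i$, together with pairwise anticomplete connected sets $A'_j$ for $j\in J$, such that $A_j\subseteq A'_j\subseteq A_j\cup P_j$ and $v\in N(A'_j)$.
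\end{lemma}

\begin{proof}
It suffices to make $v$ touch each $A'_j$, since a vertex touching two anticomplete sets lies in neither. We use induction on $\ell$. For $\ell=0$, take $N=K+1$ and let $v$ be the common starting vertex.

Let $\ell\ge1$, and shorten each $P_j$ so that its last vertex $u_j$ touches $A_j$. If some $u_i$ touches $K$ sets $A_j$ with $j\ne i$, we are done. Otherwise, form a digraph with an arc $ij$ whenever $i\ne j$ and $u_i$ touches $A_j$. Its out-degrees are less than $K$, so it has an independent set of size at least $N/(2K)$. The corresponding vertices $u_j$ are distinct. By Ramsey's theorem, as many of them as we wish are pairwise non-adjacent, provided that $N$ is large. For these indices the sets $A_j\cup\{u_j\}$ are connected and pairwise anticomplete, and each touches an initial subpath of $P_j$ of length at most $\ell-1$. Now apply induction.
\end{proof}

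\begin{lemma}\label{lem:clean}
For every graph $H$ and all $\ell,\kappa$ there is $N$ with the following property. Let $\omega(G)\le\kappa$, and let $z_\alpha$, for $\alpha\in V(H)$, be vertices at pairwise distance at least $2\ell+2$. For each $\alpha$ and each $j\in\{1,\dots,N\}$, let $A_j(\alpha)$ be a connected set, and let $P_j(\alpha)$ be a path of length at most $\ell$ that starts at $z_\alpha$ and touches $A_j(\alpha)$. Suppose that for all $\alpha,\beta$ and all $j\ne j'$:
\begin{enumerate}[label=(\alph*)]
\item $A_j(\alpha)$ touches $A_j(\beta)$ and is anticomplete to $A_{j'}(\beta)$;
\item if $\alpha\ne\beta$, then $P_j(\alpha)$ is anticomplete to $A_{j'}(\beta)$.
\end{enumerate}
Then $G$ contains a model of $H$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hub} for each $\alpha$ in turn, each time within the set of indices returned by the previous application. For $N$ large, we end with a set $J$ of at least $|E(H)|$ indices, vertices $v_\alpha$, and sets $A'_j(\alpha)$ for $j\in J$. Each $v_\alpha$ lies on a path $P_i(\alpha)$ with $i\notin J$.

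Let $\alpha\ne\beta$. The paths starting at $z_\alpha$ are anticomplete to those starting at $z_\beta$. Together with (a) and (b), this shows that $v_\alpha$ is anticomplete to $v_\beta$ and to $A'_j(\beta)$ for $j\in J$, and that $A'_j(\alpha)$ is anticomplete to $A'_{j'}(\beta)$ for distinct $j,j'\in J$. Give each edge $e=\alpha\beta$ its own index $j\in J$, and put $C_e=A'_j(\alpha)\cup A'_j(\beta)$. This is a model.
\end{proof}

The next lemma describes a single search.

\begin{lemma}\label{lem:floor}
Let $r\ge0$, and let $X\subseteq V(G)$ satisfy $\chi(X)>2\chi^{2r+1}(G)$. Then there are a connected set $S\subseteq N^r[X]$ and a set $X'\subseteq X$ such that $\chi(X')\ge\chi(X)/(8r+4)$ and $d(S,X')\ge r+2$. Moreover, there are paths $I(z)\subseteq N^r[X]$ from $z$ to $S$, for $z\in X'$, such that:
\begin{enumerate}[label=(\alph*)]
\item they all have the same length, which is at most $4r+2$;
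\item the vertex reached after $s$ steps along $I(z)$ has distance at least $\min\{s,r+1\}$ from $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $X$ joining two vertices when their distance in $G$ is at most $2r+1$. It contains every edge of $G$ within $X$. Choose a component of $\Gamma$ whose vertex set has chromatic number $\chi(X)$ in $G$, and let $L_0,L_1,\dots$ be its breadth-first search layers from some root. Some layer satisfies $\chi(L_k)\ge\chi(X)/2$. We have $k\ge2$, since $L_0\cup L_1$ lies in a ball of radius $2r+1$.

Let $S$ consist of $L_0\cup\dots\cup L_{k-2}$ together with a shortest path of $G$ from each of these vertices, other than the root, to its parent. Then $S$ is connected, and $S\subseteq N^r[L_0\cup\dots\cup L_{k-2}]$. The distance from $L_k$ to these layers is at least $2r+2$, so $d(S,L_k)\ge r+2$.

In the subgraph induced by $N^r[X]$, each vertex of $L_k$ has distance between $1$ and $4r+2$ from $S$. Choose $X'\subseteq L_k$ on which this distance is constant, with $\chi(X')\ge\chi(L_k)/(4r+2)$. Let $I(z)$ be a shortest path from $z$ to $S$ in that subgraph. If (b) fails, then the vertex in question is joined to some $z'\in X'$ by a path of length less than $s$ and at most $r$. This path lies in $N^r[X]$, so $z'$ is closer to $S$ in that subgraph than $z$ is, a contradiction.
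\end{proof}

We next describe how a connected set can link many distant sets.

\begin{lemma}\label{lem:types}
For all $n\ge3$ and $m\ge1$ there is $n'$ with the following property. Let $S$ be a connected set, and let $Z$ be a linearly ordered set of size at least $n'$. Let $D(z)$, for $z\in Z$, be sets of at most $m$ vertices, at pairwise distance at least three, and let $s_z\in D(z)\cap S$. Then there is $Z'\subseteq Z$ of size $n$ for which one of the following holds. (All indices range over $Z'$.)
\begin{description}
\item[Path type.] Possibly after reversing the order, for all $y<z$ there is a connected set $L(y,z)\subseteq S$ that contains $s_z$, and that touches $D(x)$ if and only if $y\le x\le z$.
\item[Clique type.] There are pairwise touching connected sets $U(z)\subseteq S$ such that $U(z)$ contains $s_z$ and is anticomplete to $D(y)$ for all $y\ne z$.
\item[Star type.] There are pairwise anticomplete connected sets $U(z)\subseteq S$ such that $U(z)$ contains $s_z$ and is anticomplete to $D(y)$ for all $y\ne z$. In addition, some vertex touches every $U(z)$ and no $D(z)$.
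\end{description}
\end{lemma}

\begin{proof}
For each $z$, fix a walk $W_z$ in $S$ that starts at $s_z$ and visits all of $S$. Say that $W_z$ \emph{reaches} $y$ at its first vertex touching $D(y)$. No vertex touches two of the sets $D(y)$, so $W_z$ reaches different elements at different times.

Colour each triple $x<y<z$ by recording, for each of its three elements, which of the other two is reached first by its walk. By Ramsey's theorem, we may replace $Z$ by a large subset on which the colour is constant. After reversing the order if necessary, $W_y$ reaches $x$ before $z$ whenever $x<y<z$.

Suppose that $W_z$ reaches $y$ before $x$ whenever $x<y<z$. Then $W_z$ reaches the elements below $z$ in decreasing order, before reaching any element above $z$. Let $L(y,z)$ be the vertex set of $W_z$ up to the moment it reaches $y$. This gives the path type.

Otherwise, let $z_0$ be the least element. For $z\ne z_0$, the walk $W_z$ reaches $z_0$ before every other element except $z$. Let $U(z)$ be its vertex set up to that moment. Discard $z_0$. By the Pigeonhole Principle, we can pass to a large subset on which all the sets $U(z)$ touch the same vertex of $D(z_0)$. By Ramsey's theorem, we can then make them pairwise touching or pairwise anticomplete. This gives the clique type or the star type.
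\end{proof}

Planarity is used only through the following lemma. A \emph{half-edge} of $H$ is a pair $(\alpha,e)$ where $\alpha$ is an end of the edge $e$.

\begin{lemma}\label{lem:sweep}
Let $H$ be planar. The elements of $V(H)\cup E(H)$, which we call \emph{events}, can be ordered with each edge after both its ends, so that the following holds. There are distinct real numbers $x_{\alpha,e}$ for the half-edges, $c_\alpha$ for the vertices, and $y_\sigma,z_\sigma$ for the events, such that:
\begin{enumerate}[label=(\alph*)]
\item $y_\alpha<c_\alpha<z_\alpha$ for every vertex $\alpha$;
\item $c_\alpha<x_{\alpha,e}<z_\alpha$ and $y_e<x_{\alpha,e}<z_e$ for every half-edge $(\alpha,e)$;
\item if the event $\sigma$ comes strictly between $\alpha$ and $e$, then $x_{\alpha,e}\notin[y_\sigma,z_\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a straight-line plane drawing of $H$ \cite{Fary} with all vertices at different heights, and sweep a horizontal line downwards. Call $(\alpha,e)$ \emph{open} once the event $\alpha$ has occurred, until the event $e$ occurs. Between vertices, we maintain that the open half-edges correspond to the edges crossing the line, and that their numbers increase from left to right.

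When the line arrives at $\alpha$, the edges $e_1,\dots,e_p$ entering $\alpha$ from above, listed from left to right, are consecutive. Choose an interval $[y_\alpha,z_\alpha]$ containing no number used so far. Place it after the numbers of the open half-edges that pass to the left of $\alpha$, and before the numbers of all other open half-edges. Inside it, place first $c_\alpha$, then the numbers $x_{\alpha,e}$ for the edges leaving $\alpha$ downwards, from left to right, and then $x_{\alpha,e_p},\dots,x_{\alpha,e_1}$.

The next events are $\alpha,e_1,\dots,e_p$. When $e_i$ occurs, its two half-edges are consecutive among the open ones. So we can choose new numbers $y_{e_i},z_{e_i}$ enclosing these two and no other open half-edge. After these events the invariant holds again.
\end{proof}

\section{Proof of the planar theorem}\label{sec:planar}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
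Put
\[
t=|V(H)|+|E(H)|+2,\qquad b=t+2\cdot4^t,\qquad\ell=8b,\qquad\rho=2\ell+2.
\]
Given $\kappa$, let $N$ be as in Lemma~\ref{lem:clean}. By repeated use of the bipartite Ramsey theorem, choose $m_1\ge t$ with the following property. Given at most $b$ disjoint sets of size $m_1$, and a two-colouring of the pairs between them, each set can be shrunk to size $t$ so that the colour is constant between any two sets. Put
\[
m_2=2(\ell+1)m_1N,\qquad m_3=2m_2+N,\qquad m=bm_3.
\]
Let $n\ge2$ be large in terms of these numbers, and let $C=n(16b)^m$. Let $G$ be IS$H$-free with $\omega(G)\le\kappa$, put $\tau=\chi^\rho(G)$, and suppose that $\chi(G)>C\tau$. We will find a model of $H$, a contradiction.

Divide $\{1,\dots,m\}$ into $b$ consecutive intervals of length $m_3$, called \emph{bands}. For $j$ in the $p$-th band, put $r_j=2(b-p)$. Starting with $X_0=V(G)$, apply Lemma~\ref{lem:floor} to $X_{j-1}$ with $r=r_j$, for $j=1,\dots,m$. Each application divides the chromatic number by at most $16b$, so it stays above $n\tau\ge2\tau$, and the lemma applies each time. We obtain sets $X_j$, connected sets $S_j$, and paths $I_j(z)$ of length at most $\ell$. We call $S_j$, and also its index $j$, a \emph{floor}.

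Let $Z$ be a maximal subset of $X_m$ whose elements have pairwise distance greater than $\rho$. The balls of radius $\rho$ around $Z$ cover $X_m$, so $|Z|>n$. Order $Z$ arbitrarily. For $z\in Z$, let $D(z)$ be the union of the paths $I_1(z),\dots,I_m(z)$. The sets $D(z)$ have at most $m(\ell+1)$ vertices each, and have pairwise distance at least three.

\begin{claim}\label{cl:floors}
Let $z\in Z$, and let $i<j$ be floors.
\begin{enumerate}[label=(\alph*)]
\item $S_i$ is anticomplete to $S_j\cup I_j(z)$. If $i$ and $j$ lie in different bands, then $d(S_i,S_j)\ge4$.
\item Suppose that a vertex $u$ of $I_i(z)$ touches $S_j$. Then the subpath of $I_i(z)$ from $u$ to its end in $S_i$ is anticomplete to every floor in a later band than $j$.
\end{enumerate}
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl:floors}.}
We have $S_j\cup I_j(z)\subseteq N^{r_j}[X_i]$ and $d(S_i,X_i)\ge r_i+2$, which gives (a). For (b), since $d(z,S_j)\ge r_j+2$, the vertex $u$ is at least $r_j+1$ steps along $I_i(z)$. By Lemma~\ref{lem:floor}(b), the subpath has distance at least $r_j+1$ from $X_i$. Every floor in a later band than $j$ lies in $N^{r_j-2}[X_i]$. This proves Claim~\ref{cl:floors}.
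\medskip

Apply Lemma~\ref{lem:types} to each $S_j$ in turn, with $s_z$ the last vertex of $I_j(z)$, shrinking $Z$ each time. Each of the three outcomes persists under further shrinking. So we may assume that every floor has one of the three types on $Z$, and that $Z$ is still large. Write $L_j(y,z)$ or $U_j(z)$ for the sets obtained.

\begin{claim}\label{cl:path}
Fewer than $N$ floors have clique type, and fewer than $t$ bands contain a floor of star type.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl:path}.}
If $N$ floors have clique type, choose distinct $z_\alpha\in Z$ for $\alpha\in V(H)$. Then Lemma~\ref{lem:clean} applies with $A_j(\alpha)=U_j(z_\alpha)$ and $P_j(\alpha)=I_j(z_\alpha)$, and gives a model.

If $t$ bands contain a floor of star type, choose such floors $j(\alpha)$ in distinct bands, for $\alpha\in V(H)$. Let $v_\alpha$ touch every $U_{j(\alpha)}(z)$ and no $D(z)$. Give each edge $e=\alpha\beta$ its own element $z\in Z$, and put
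\[
C_e=U_{j(\alpha)}(z)\cup D(z)\cup U_{j(\beta)}(z).
\]
The chosen floors have pairwise distance at least four, so this is a model. This proves Claim~\ref{cl:path}.
\medskip

Thus at least $2\cdot4^t$ bands each contain $2m_2$ floors of path type. Each such floor uses either the order on $Z$ or its reverse. After reversing the order if necessary, we can keep $4^t$ bands, and $m_2$ floors in each, so that all floors kept have path type for the order on $Z$. The sets $D(z)$ are not changed.

A \emph{position} is a pair $(i,s)$, where $1\le i\le m$ and $s$ is a non-negative integer not exceeding the common length of the paths $I_i(x)$. The \emph{vertex of $D(x)$ at this position} is the vertex $s$ steps along $I_i(x)$. Consider a floor $j$ that we have kept and $y<x<z$ in $Z$, and record the positions at which the vertex of $D(x)$ touches $L_j(y,z)$. By Ramsey's theorem, we can shrink $Z$ to a set of size $4t$ on which this set of positions depends only on $j$. Call it $\Pi_j$. It is non-empty by the definition of path type. We shrink $Z$ no further, so this determines how large $n$ must be.

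\begin{claim}\label{cl:common}
In each band that we have kept, some position belongs to $\Pi_j$ for at least $m_1$ of the floors kept.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl:common}.}
Suppose that this fails for some band. For each of its $m_2$ floors $j$, choose $i(j)$ such that $\Pi_j$ contains a position with first coordinate $i(j)$. Form a digraph with an arc $jj'$ when $j'\ne j$ and $\Pi_{j'}$ also contains a position with first coordinate $i(j)$. Its out-degrees are less than $(\ell+1)m_1$, so it has an independent set of $N$ floors.

Let $y$ and $z$ be the first and last elements of $Z$, and choose distinct elements $z_\alpha$ between them. For these $N$ floors, Lemma~\ref{lem:clean} applies with $A_j(\alpha)=L_j(y,z)$ and $P_j(\alpha)=I_{i(j)}(z_\alpha)$, and gives a model. This proves Claim~\ref{cl:common}.
\medskip

In each band, fix such a position, its \emph{common position}, and keep $m_1$ floors that share it. For floors $i<j$ in different bands, say that $j$ \emph{meets} $i$ if $\Pi_j$ contains a position with first coordinate $i$. Equivalently, $L_j(y,z)$ touches $I_i(x)$ for one, and hence every, triple $y<x<z$. By the choice of $m_1$ and by Ramsey's theorem, we can keep $t$ bands, and $t$ floors in each, so that one of the following holds:
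\begin{enumerate}[label=(\roman*)]
\item no floor kept meets a floor kept in an earlier band;
\item every floor kept meets every floor kept in an earlier band.
\end{enumerate}
From now on we use only these bands and floors.

In both cases we represent a vertex $\alpha$ of $H$ in the same way. Suppose that $\alpha$ has been given its own band, elements $y_\alpha<c_\alpha$ of $Z$ with $c_\alpha$ not the last element, and distinct elements $x_{\alpha,e}>c_\alpha$ for the edges $e$ at $\alpha$. Let $v_\alpha$ be the vertex of $D(c_\alpha)$ at the common position of the band. Choose distinct floors $j(\alpha,e)$ in the band so that $j(\alpha,e)$ decreases as $x_{\alpha,e}$ increases, and put
\[
L(\alpha,e)=L_{j(\alpha,e)}(y_\alpha,x_{\alpha,e}),\qquad I(\alpha,e)=I_{j(\alpha,e)}(x_{\alpha,e}).
\]
The set $L(\alpha,e)$ contains the last vertex of the path $I(\alpha,e)$.

\begin{claim}\label{cl:vertex}
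The vertices $v_\alpha$ are distinct and pairwise non-adjacent. Each $v_\alpha$ belongs to $N(L(\alpha,e))$ for every edge $e$ at $\alpha$, and is anticomplete to all floors in other bands. If $e$ and $f$ are distinct edges at $\alpha$, then $L(\alpha,f)$ is anticomplete to $I(\alpha,e)$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl:vertex}.}
By the choice of the common position, $v_\alpha$ touches each $L(\alpha,e)$ and each of the $t$ floors of its band. These floors are pairwise anticomplete, so it lies in none of them. The first two assertions follow, since floors in different bands have distance at least four. For the last, if $x_{\alpha,e}>x_{\alpha,f}$, then $L(\alpha,f)$ is anticomplete to $D(x_{\alpha,e})$. Otherwise $j(\alpha,f)<j(\alpha,e)$, and Claim~\ref{cl:floors}(a) applies. This proves Claim~\ref{cl:vertex}.
\medskip

Suppose that (i) holds. Choose $y<c$ in $Z$, with $c$ not the last element, and distinct elements $x_e>c$ for $e\in E(H)$. Give the vertices of $H$ distinct bands, and use $y_\alpha=y$, $c_\alpha=c$ and $x_{\alpha,e}=x_e$. For $e=\alpha\beta$, put
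\[
C_e=L(\alpha,e)\cup I(\alpha,e)\cup I(\beta,e)\cup L(\beta,e).
\]
This set is connected, since both paths start at $x_e$.

Let $(\alpha,e)$ and $(\gamma,f)$ be half-edges with $e\ne f$. The sets $L(\alpha,e)$ and $L(\gamma,f)$ lie in different floors, so they are anticomplete. So are $I(\alpha,e)\subseteq D(x_e)$ and $I(\gamma,f)\subseteq D(x_f)$. It remains to compare $L(\gamma,f)$ with $I(\alpha,e)$. They are anticomplete by Claim~\ref{cl:vertex} if $\gamma=\alpha$, and by Claim~\ref{cl:floors}(a) if $\gamma$ has the earlier band. If $\gamma$ has the later band, they are anticomplete by (i) when $x_e<x_f$, and by the definition of path type when $x_e>x_f$. Finally, no $v_\gamma\in D(c)$ touches any path $I(\alpha,e)$. With Claim~\ref{cl:vertex}, this shows that we have a model of $H$.

So (ii) holds. Apply Lemma~\ref{lem:sweep}. It uses at most $4t$ numbers, which we identify with elements of $Z$, preserving their order. Give the events distinct bands, in the order in which they occur. For each vertex $\alpha$, define $v_\alpha$, $L(\alpha,e)$ and $I(\alpha,e)$ as above.

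For each edge $e$, choose a floor $j$ in its band and put $L(e)=L_j(y_e,z_e)$. By (ii) and Lemma~\ref{lem:sweep}(b), $L(e)$ touches $I(\alpha,e)$ for both ends $\alpha$ of $e$. Let $I^*(\alpha,e)$ be the subpath of $I(\alpha,e)$ from a vertex touching $L(e)$ to its last vertex. For $e=\alpha\beta$, put
\[
C_e=L(\alpha,e)\cup I^*(\alpha,e)\cup L(e)\cup I^*(\beta,e)\cup L(\beta,e).
\]
This set is connected. The sets $L(\alpha,e)$ and $L(e)$ all lie in different floors, so they are pairwise anticomplete. The paths $I^*(\alpha,e)$ and the vertices $v_\alpha$ all lie in different sets $D(x)$, so they too are pairwise anticomplete.

In view of Claim~\ref{cl:vertex}, it remains to show that $I^*(\alpha,e)$ is anticomplete to every set $L$ of the form $L(\gamma,f)$ or $L(f)$ with $f\ne e$. Let $\sigma$ be the event whose band contains the floor of $L$, so that $\sigma\ne e$.
\begin{itemize}
\item If $\sigma$ comes before $\alpha$, use Claim~\ref{cl:floors}(a).
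\item If $\sigma=\alpha$, use Claim~\ref{cl:vertex}.
\item If $\sigma$ comes strictly between $\alpha$ and $e$, then $L$ touches $D(x)$ only for $x\in[y_\sigma,z_\sigma]$. By Lemma~\ref{lem:sweep}(c), this interval does not contain $x_{\alpha,e}$.
\item If $\sigma$ comes after $e$, use Claim~\ref{cl:floors}(b).
\end{itemize}
So we have a model of $H$ in this case too. This contradiction completes the proof.
\end{proof}

We have not been able to remove the planarity hypothesis from Theorem~\ref{thm:planar}. Doing so would prove the conjecture of Scott and Seymour in full, and would characterize all graphs that satisfy Scott's Conjecture. Every case of the proof except (ii) produces an induced subdivision of an arbitrary graph $H$. In case (ii), the floors and the paths $I_j(z)$ may be arranged like the rows and columns of a plane grid, and a further idea is needed to make two edges of $H$ cross.

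\end{document}
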